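\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Prob}{\mathbf{P}}
\numberwithin{equation}{section}

\title{A Rearrangement-Invariant Criterion for Discrete Fourier Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a discrete form of the Benedicks--Amrein--Berthier theorem. Let $A,B\subseteq\R^d$ be independent Poisson processes with arbitrary locally integrable intensities $u,v$. Suppose that
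\[
|\{u<\kappa t\}|\le t\qquad\text{and}\qquad|\{v<\kappa t\}|\le t
\]
for all large $t$, where $\kappa>4$. Then almost surely every Schwartz function $f$ is stably determined by $f|_A$ and $\hat f|_B$. Nothing is assumed about the shape or position of the regions where the nodes are sparse. The constant does not depend on $d$, and it cannot be lowered below $1$. There is a version for each pair of critical exponents. The proof uses no Fourier analysis beyond the uncertainty principle. It gives a general theorem that converts uncertainty principles into discrete uniqueness theorems, and this applies for instance to Schr\"odinger propagators. In the opposite direction, we show that any configuration with $O(R^{2d-\varepsilon})$ points in the ball of radius $R$, however clustered, almost surely fails to be a Fourier uniqueness pair after a small random perturbation.
\end{abstract}

\maketitle
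\tableofcontents

\section{Introduction}

\subsection{Motivating question}

For closed discrete sets $A,B\subseteq\R^d$, let $\F_{A,B}$ be the map $f\mapsto(f|_A,\hat f|_B)$ from $\mathcal S(\R^d)$ to pairs of rapidly decreasing sequences. When this map is injective, $(A,B)$ is called a \emph{Fourier uniqueness pair}. Radchenko and Viazovska \cite{RV} found the first discrete examples. Kulikov, Nazarov and Sodin \cite{KNS} on the line, and Adve \cite{Adve} in all dimensions, then showed that the phenomenon is explained by density. Roughly, if the gaps of $A$ and $B$ near $x$ have sizes $|x|^{-p}$ and $|x|^{-q}$, then uniqueness holds for $pq>1$ and fails for $pq<1$.

These criteria concern one kind of density, which increases with $|x|$ and is imposed in every small ball. The classical theorems on which the subject is modelled look different. Benedicks \cite{Ben} and Amrein and Berthier \cite{AB} proved that $f=0$ whenever $f$ and $\hat f$ are supported on sets of finite measure, wherever those sets lie. Landau's density theorem \cite{Lan} likewise sees only the measure of the spectrum.

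\begin{qtn}\label{q}
Let the local densities of $A$ and $B$ be arbitrary functions $u$ and $v$. Is there a criterion for Fourier uniqueness that involves only measures of sets, and none of their geometry?
\end{qtn}

We give $u$ and $v$ a meaning at every scale by taking them to be the intensities of Poisson processes. Landau's heuristic then suggests an answer. There are about $|E||F|$ independent functions living on $E$ with spectrum in $F$, and they meet about $\int_Eu+\int_Fv$ constraints. Our results can be summarized as follows.
\begin{itemize}
\item If the constraints sufficiently outnumber $|E||F|$ for all large measurable $E,F$, then $\F_{A,B}$ is almost surely injective. Thus the dense half of Adve's picture survives arbitrary measure-preserving rearrangements of the densities.
\item If the constraints fall short by a power on an exhausting family of balls, then $\F_{A,B}$ almost surely has an infinite-dimensional kernel.
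\end{itemize}

\subsection{Main results}

We begin with the sparse case, where very little randomness is needed.

\begin{thm}[Subcritical case]\label{t:sub}
Let $\alpha,\beta>0$ satisfy $d/\alpha+d/\beta>1$. Let $(x_i)$ and $(\xi_j)$ be sequences in $\R^d$, with repetitions allowed, such that
\[
\#\{i:|x_i|\le R\}\lesssim R^\alpha\qquad\text{and}\qquad\#\{j:|\xi_j|\le R\}\lesssim R^\beta\qquad(R\ge1).
\]
Let $a_i\in B_1(x_i)$ and $b_j\in B_1(\xi_j)$ be independent random points whose probability densities are $\lesssim\langle x_i\rangle^M$ and $\lesssim\langle\xi_j\rangle^M$ for some $M$. Put $A=\{a_i\}$ and $B=\{b_j\}$. Then $\Ker\F_{A,B}$ is almost surely infinite-dimensional.

The same holds if $A,B$ are independent Poisson processes with polynomially bounded intensities satisfying $\int_{B_R}u\lesssim R^\alpha$ and $\int_{B_R}v\lesssim R^\beta$ for $R\ge1$.
\end{thm}

For example, $a_i$ may be uniform in the ball of radius $\langle x_i\rangle^{-100}$ about $x_i$. Adve constructed uniqueness sets with $\sim R^{2d}$ points in $B_R$ and suggested that this exponent is optimal \cite[\S1.3]{Adve}. The case $\alpha=\beta<2d$ confirms this for nodes in generic position, with no separation hypothesis.

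In the next two theorems, $A$ and $B$ are independent Poisson processes on $\R^d$ with locally integrable intensities $u,v\ge0$.

\begin{thm}[Supercritical case]\label{t:super}
Let $\Phi$ be a positive increasing function with $\int_1^\infty dt/\Phi(t)<\infty$. Suppose that
\begin{equation}\label{e:hall}
\int_Eu+\int_Fv\ge\Phi(|E||F|)
\end{equation}
for all sets $E,F\subseteq\R^d$ of finite measure with $|E||F|$ sufficiently large. Then almost surely $\F_{A,B}$ is injective and $\Coker\F_{A,B}$ is infinite-dimensional.
\end{thm}

One may take $\Phi(t)=t\log^{1+\varepsilon}(2+t)$. At the critical density the left side of \eqref{e:hall} can be comparable to $|E||F|$, and the size of the constant matters. The following is our main theorem.

\begin{thm}[Critical case]\label{t:crit}
Let $p,q>0$ with $pq=1$, and let $\kappa>(1+p)(1+q)$. Suppose that
\begin{equation}\label{e:dist}
|\{u<\kappa t^p\}|\le t\qquad\text{and}\qquad|\{v<\kappa t^q\}|\le t
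\end{equation}
for all sufficiently large $t$. Then almost surely there is $C<\infty$ such that every $f\in\mathcal S(\R^d)$ satisfies
\begin{equation}\label{e:stable}
\|f\|_{L^2}^2\le C\Big(\sum_{a\in A}\langle u(a)\rangle^N|f(a)|^2+\sum_{b\in B}\langle v(b)\rangle^N|\hat f(b)|^2\Big).
\end{equation}
The exponent $N$ depends only on $p$ and $\kappa$. In particular, $\F_{A,B}$ is injective.

On the other hand, the intensities $u=\kappa(|B_1||x|^d)^p$ and $v=\kappa(|B_1||\xi|^d)^q$ satisfy \eqref{e:dist}, and if $\kappa<1$, then for these intensities \eqref{e:stable} almost surely fails for all $C$ and $N$.
\end{thm}

The radial intensities have typical gaps of order $|x|^{-p}$ and $|\xi|^{-q}$, so $p,q$ have the same meaning as in \cite{Adve}. If $pq>1$, then \eqref{e:dist} with any $\kappa>0$ implies \eqref{e:stable}, since we may decrease both exponents.

When $p=q=1$, the two bounds on $\kappa$ differ by a factor of $4$ in density. This is a factor of $4^{1/d}$ in the spacing of the nodes, so the criterion is asymptotically sharp in high dimensions.

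Inequality \eqref{e:stable} says that the sampling map has a bounded left inverse on a weighted $\ell^2$ space. Hence there are $g_a,h_b\in L^2(\R^d)$, of norms $\lesssim\langle u(a)\rangle^{N/2}$ and $\lesssim\langle v(b)\rangle^{N/2}$, such that
\[
f=\sum_{a\in A}f(a)g_a+\sum_{b\in B}\hat f(b)h_b
\]
in $L^2$ whenever the right side of \eqref{e:stable} is finite. For polynomially bounded $u,v$, this covers every Schwartz function.

\begin{exmp}
Let $u(x)=v(x)=(\langle x_1\rangle\cdots\langle x_d\rangle)^p$ with $p>1$. Then $|\{u<\lambda\}|\lesssim\lambda^{1/p}\log^{d-1}\lambda$ for large $\lambda$, so \eqref{e:stable} holds almost surely. Along the coordinate axes the gaps have order $|x|^{-p/d}$. For $p<d$, this is far larger than the gaps $|x|^{-1}$ allowed in \cite{Adve}. We may also set $u$ and $v$ equal to zero on any two sets of finite measure, such as unbounded dense open sets, and the conclusion is unchanged.
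\end{exmp}

Both uniqueness theorems come from an argument that applies to any space of functions. Let $X$ be a standard Borel space with a $\sigma$-finite measure $dx$. A \emph{space of order $s>1$} is an infinite-dimensional separable Hilbert space $V$ of measurable functions on $X$ with two properties. Point evaluations are bounded on $V$, and the natural map $V\to L^2(X)$ is injective and compact, with squared singular values $\sigma_j\lesssim j^{-s}$.

We say that $E\subseteq X$ \emph{carries $n$ functions with leakage $\delta$} if there are $f_1,\dots,f_n\in V$, orthonormal in $L^2(X)$, with
\[
\sum_{j=1}^n\int_{X\setminus E}|f_j|^2\,dx\le\delta n.
\]
For a $\sigma$-finite measure $\nu$ on $X$, let $m_\delta(n;\nu)$ be the infimum of $\nu(E)$ over all such $E$. A lower bound for $m_\delta(n;\nu)$ is an uncertainty principle for $V$.

\begin{thm}[General case]\label{t:gen}
For each $0<\delta<1$ there is $s_0$ with the following property. Let $V$ have order $s\ge s_0$, and let $\Pp$ be a Poisson process on $X$ with intensity $\nu$. Suppose that
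\[
\sum_{n\ge n_0}\frac1{m_\delta(n;\nu)}<\infty
\]
for some $n_0$. Then $\{f\in V:f|_{\Pp}=0\}$ is almost surely finite-dimensional. It is almost surely zero if, in addition, $m_{\delta'}(1;\nu)\to\infty$ as $\delta'\to0$.
\end{thm}

Growth of order $n\log n$ is not enough here; see Remark \ref{r:coupon}. By taking $X$ to be a disjoint union, one can sample any finite number of transforms of a function. Here is one application.

\begin{cor}\label{c:U}
Let $U$ be a unitary operator on $L^2(\R^d)$ that acts continuously on $\mathcal S(\R^d)$ and is bounded from $L^1$ to $L^\infty$. Under the hypotheses of Theorem \ref{t:super}, the Schwartz functions with $f|_A=0$ and $(Uf)|_B=0$ almost surely form a finite-dimensional space.
\end{cor}

Adding finitely many nodes then gives a uniqueness pair for $U$. By Fujiwara's construction \cite{Fuj}, the corollary applies to $U=e^{it(\Delta-W)}$ for small $t\ne0$, whenever the real potential $W$ is smooth and its derivatives of order at least two are bounded.

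These results have two limitations. All of them involve random nodes, so they do not decide uniqueness for a given explicit pair, and they do not identify the critical constant for the deformed lattices of \cite{Adve}. Also, we do not know whether Theorem \ref{t:crit} holds for all $\kappa>1$ and all intensities.

\subsection{Previous work}

The examples in \cite{RV} come from modular forms. Ramos and Sousa \cite{RS} gave the first analytic criterion. Kulikov, Nazarov and Sodin \cite{KNS} found the sharp gap condition on the line, together with stability estimates, and Lysen \cite{Lys} studied critical and asymmetric pairs. Szehr \cite{Sze} extended the Wirtinger inequality argument of \cite{KNS} to some other one-dimensional transforms associated with Sturm--Liouville operators.

In higher dimensions, discrete uniqueness pairs were constructed by Ramos and Stoller \cite{RSt} and by Viazovska \cite{Via}. The work closest to ours is Adve's \cite{Adve}, whose framework we adopt. His theorems are deterministic, and he also proves surjectivity in the subcritical case. His uniqueness theorems require a radial covering condition at every point. At critical density they further require the nodes to be a smooth image of a lattice, with an unspecified constant depending on $d$. His non-uniqueness theorems require separation. Our results remove all these geometric conditions at the price of randomness.

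Nazarov \cite{Naz} made the Benedicks--Amrein--Berthier theorem quantitative. We use the extension to $\R^d$ by Jaming \cite{Jam}: for $E,F$ of finite measure and $f\in L^2(\R^d)$,
\begin{equation}\label{e:jaming}
\|f\|_{L^2}^2\le C_de^{C_d|E||F|}\Big(\int_{\R^d\setminus E}|f|^2+\int_{\R^d\setminus F}|\hat f|^2\Big).
\end{equation}
In the one-sided problem, Olevskii and Ulanovskii proved that every spectrum of finite measure has a uniformly discrete uniqueness set; see \cite{OU}. The dimension count behind the last assertion of Theorem \ref{t:crit} goes back to Landau \cite{Lan} and was applied to Fourier interpolation by Kulikov \cite{Kul}.

Our main tool is a determinant that changes by an explicit amount when one sample is added. We take this device from the elliptical potential lemma of learning theory \cite{APS}; see also the barrier method of \cite{BSS}. Recovery of smooth functions from random samples is studied in \cite{KU}, where the sampling density is adapted to the function space. Here the density is given, and the uncertainty principle takes the place of such an adaptation. The series in Theorem \ref{t:gen} is the analogue of the criterion for a coalescent to come down from infinity \cite{Sch}.

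\subsection{Notation and conventions}

We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Lebesgue measure is $|\cdot|$, and $B_R=B_R(0)$. Constants $c,C>0$, and those implicit in $\lesssim$ and $\sim$, may depend on the fixed data of the statement being proved. We write $\Poi(M)$ for a Poisson random variable of mean $M$. A Poisson process whose intensity dominates $\sum_k\nu_k$ can be realized so that it contains independent Poisson processes with intensities $\nu_k$.

\subsection{Outlines of proofs}

\subsubsection{Subcritical case}
For each node, linear algebra gives a polynomial times a fixed window that vanishes at all the other nodes up to a somewhat larger scale. This polynomial does not depend on the random position of the chosen node. By the Remez inequality, it is therefore unlikely to be very small there. This produces approximate Lagrange functions, which we correct by a Neumann series as in \cite{Adve,KNS}.

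\subsubsection{General case}
Consider the smooth functions that are small at the nodes revealed so far. Up to a small error they fill out a space of some dimension $n$. Call a point \emph{visible} if this space is not negligible there. Sampling at a visible point lowers the dimension by one. The visible set carries the space, so it has $\nu$-measure at least $m_\delta(n;\nu)$. If the nodes arrive at rate $\nu$, we should wait at most about $1/m_\delta(n;\nu)$ for a visible one. The sum of these waiting times converges. So the dimension falls from any starting value to a bounded one in bounded time.

The difficulty is that the dimension is only approximate. We measure it by a ratio of two determinants. Reducing it by a constant factor then costs a constant factor in the error. The total loss is a power of the starting dimension, and smoothness pays for it. At no point do we need to know where the visible set lies.

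\subsubsection{Critical case}
Now the waiting times are not summable. We instead cut the intensities into horizontal layers, and use one layer for each scale of $n$. The thicknesses of the layers form a geometric series, which is why no logarithm is lost.

\section{Subcritical case: proof of Theorem \ref{t:sub}}

\subsection{Approximate Lagrange functions}

Add to $A$ an infinite sequence of independent auxiliary nodes, uniform in the unit balls centered at $(2^k,0,\dots,0)$. This preserves the hypotheses. Choose $\mu,\mu'>0$ with
\[
\mu+\mu'=1,\qquad\alpha\mu<d,\qquad\beta\mu'<d.
\]
Give the node $a_i$ the \emph{level} $\langle x_i\rangle^{1/\mu}$, and give $b_j$ the level $\langle\xi_j\rangle^{1/\mu'}$. For some $\theta>0$, there are $O(K^{d(1-4\theta)})$ nodes of level at most $K$. From now on we use a single index $i$ for nodes of both types. We write $\ell_i$ for the level, and $\Lambda_if$ for the value of $f$ or of $\hat f$ at the node, according to its type. Put $C_1=8^{\max(1/\mu,1/\mu')}$.

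\begin{lem}\label{l:lag}
Almost surely, for all $i$ of sufficiently large level there is $L_i\in\mathcal S(\R^d)$ such that $\Lambda_iL_i=1$ and
\begin{align}
\Lambda_{i'}L_i&=0&&\text{if }i'\ne i\text{ and }\ell_{i'}\le C_1\ell_i,\label{e:l1}\\
|\Lambda_{i'}L_i|&\le e^{-c\ell_{i'}}&&\text{if }\ell_{i'}>C_1\ell_i,\label{e:l2}\\
\langle x\rangle^m\big(|L_i(x)|+|\widehat{L_i}(x)|\big)&\lesssim_m\exp(\ell_i^{1-\theta})&&\text{for all }x\text{ and }m.\label{e:l3}
\end{align}
\end{lem}

\begin{proof}
By symmetry, consider a node $a_i$, of large level $K$. The Gelfand--Shilov space with indices $\mu,\mu'$ is nonzero, and the Fourier transform exchanges the indices \cite[Ch.~IV]{GS}. So there is a nonzero Schwartz function $\varphi$ with
\[
|\varphi(x)|\le Ce^{-c|x|^{1/\mu}},\qquad|\partial^k\hat\varphi(\xi)|\le C^{1+|k|}k!\,e^{-c|\xi|^{1/\mu'}}
\]
for all multi-indices $k$. After translating, dilating and multiplying by a constant, we may assume $|\varphi|\ge1$ on $B_1$.

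Put $D=\lceil K^{1-3\theta}\rceil$. The polynomials of degree at most $D$ form a space of dimension at least $D^d/d!$, which exceeds the number of nodes of level at most $C_1K$. Hence there is such a polynomial $P$, with $\sup_{B_1}|P|=1$, for which $g=(P\varphi)(\cdot-x_i)$ satisfies \eqref{e:l1}. Choose $P$ as a measurable function of the other nodes, so that it is independent of $a_i$. Its coefficients are at most $C^D$ in modulus. After decreasing $c$, we get
\begin{equation}\label{e:g}
|g(x)|\le(CD)^De^{-c|x-x_i|^{1/\mu}},\qquad|\hat g(\xi)|\le(CD)^De^{-c|\xi|^{1/\mu'}}.
\end{equation}

The Remez inequality of Brudnyi and Ganzburg \cite{BG} gives
\[
|\{y\in B_1:|P(y)|\le t\}|\le4d\,|B_1|\,t^{1/D}.
\]
Thus $|g(a_i)|\le K^{-C_2D}$ has probability $\lesssim\langle x_i\rangle^MK^{-C_2}$. For large $C_2$ this is summable in $i$, so almost surely it happens only finitely often.

For the remaining $i$, set $L_i=g/g(a_i)$. When $K$ is large, $L_i$ satisfies \eqref{e:g} with $(CD)^D$ replaced by $\exp(K^{1-2\theta})$. This gives \eqref{e:l3}. Now let $\ell_{i'}>C_1K$. If the node is in $A$, then $|a_{i'}-x_i|\ge\langle x_{i'}\rangle/2$. If it is in $B$, then $|b_{i'}|\ge\langle\xi_{i'}\rangle/2$. In both cases $|\Lambda_{i'}L_i|\le\exp(K^{1-2\theta}-c\ell_{i'})$, and \eqref{e:l2} follows with a smaller $c$.
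\end{proof}

\subsection{Completing the proof of Theorem \ref{t:sub}}

Fix an outcome for which Lemma \ref{l:lag} holds, and let $K_0$ be large. Consider sequences indexed by $\{i:\ell_i\ge K_0\}$, with the norm $\sum_i|z_i|\exp(\ell_i^{1-\theta})$. By \eqref{e:l1} and \eqref{e:l2}, the matrix $(\Lambda_{i'}L_i)$ differs from the identity by an operator of norm at most
\[
\sum_{\ell_{i'}\ge K_0}\exp(\ell_{i'}^{1-\theta}-c\ell_{i'})\le\tfrac12.
\]
So this matrix is invertible.

Let $i_0$ be an auxiliary node of level at least $K_0$. Apply the inverse to the indicator of $i_0$, call the result $z$, and put $f=\sum_iz_iL_i$. By \eqref{e:l3}, both $f$ and $\hat f$ decrease rapidly, so $f$ is Schwartz. We have $\Lambda_{i_0}f=1$, and $\Lambda_if=0$ for all other $i$ of level at least $K_0$. At nodes of lower level, every term of the series vanishes by \eqref{e:l1}. As $i_0$ varies, we obtain infinitely many linearly independent functions in the kernel for the original pair.

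Finally, suppose $A,B$ are Poisson processes. Enlarging them only shrinks the kernel, so we may add $\langle x\rangle^{-d-1}$ to both intensities. Partition $\R^d$ into congruent cubes of diameter $1$, and condition on the number of nodes in each cube. The nodes are then independent, with polynomially bounded densities. The counting bounds hold almost surely, by the Poisson tail bound and Borel--Cantelli along dyadic radii. The first part of the theorem now applies. \qed

\section{General case: proof of Theorem \ref{t:gen}}

Throughout this section, $V$ is a space of order $s$ and $\|\cdot\|$ is the norm of $L^2(X)$. Fix a function $\omega:X\to(0,\infty)$ with $\int_X\omega^{-1}\,dx\le1$.

\subsection{Quadratic forms and their determinants}

Call a quadratic form $Q$ on $V$ \emph{admissible} if it is comparable to $\|\cdot\|_V^2$. Since $V\to L^2(X)$ is compact and injective, $V$ has a $Q$-orthonormal basis $(g_j)$ that is orthogonal in $L^2(X)$. Order it so that the numbers $\lambda_j(Q)=\|g_j\|^2$ decrease. They are summable, and
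\begin{equation}\label{e:minmax}
\lambda_j(Q)=\max_{\dim Z=j}\ \min_{0\ne f\in Z}\frac{\|f\|^2}{Q(f)}.
\end{equation}
In particular, increasing $Q$ decreases every $\lambda_j$. Put
\[
T_n(Q)=\sum_{j\ge n}\lambda_j(Q).
\]
If $T_n(Q)$ is small, then the unit ball of $Q$ is close to a space of dimension less than $n$.

For $\eta>0$, let $Q_\eta=Q+\eta^{-1}\|\cdot\|^2$. The squared norm of evaluation at $x$ with respect to $Q_\eta$ is
\begin{equation}\label{e:K}
K_\eta(x)=\sum_j\frac{|g_j(x)|^2}{1+\lambda_j/\eta},\qquad\text{and}\qquad\int_XK_\eta\,dx=\sum_j\frac{\eta\lambda_j}{\eta+\lambda_j}.
\end{equation}
Given $\eta_0>0$ and $\eta_1=H\eta_0$ with $H>1$, define
\[
\Psi(Q)=\sum_j\psi(\lambda_j(Q)),\qquad\psi(\lambda)=\frac1{\log H}\log\frac{1+\lambda/\eta_0}{1+\lambda/\eta_1}.
\]
The function $\psi$ increases from $0$ to $1$. So $\Psi$ is a smoothed count of the large eigenvalues.

\begin{lem}\label{l:det}
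If $Q'(f)=Q(f)+w|f(a)|^2$ with $w>0$ and $a\in X$, then
\[
\Psi(Q)-\Psi(Q')=\frac1{\log H}\log\frac{1+wK_{\eta_1}(a)}{1+wK_{\eta_0}(a)}.
\]
\end{lem}

\begin{proof}
Let $G_0,G_1$ be the operators on $V$ representing $Q_{\eta_0},Q_{\eta_1}$. Then $G_1^{-1}G_0$ is the identity plus a trace class operator, and its Fredholm determinant is $H^{\Psi(Q)}$. Let $k_a\in V$ represent evaluation at $a$. Passing to $Q'$ replaces $G_i$ by
\[
G_i\big(1+w\,G_i^{-1}k_a\otimes k_a\big).
\]
The second factor has determinant $1+w\langle G_i^{-1}k_a,k_a\rangle_V=1+wK_{\eta_i}(a)$. The lemma follows from multiplicativity of the determinant.
\end{proof}

\subsection{Lowering the dimension}

The next lemma is the central step. Its constants do not depend on $X$, $V$ or $Q$.

\begin{lem}\label{l:step}
Let $n\ge n'\ge1$ be integers, let $0<\varepsilon\le\frac12$, $0<\delta<1$ and $\rho,M>0$, and put
\[
H=\Big(\frac{4n}{\delta n'}\Big)^{1/\varepsilon},\qquad L=n-n'+4\varepsilon n.
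\]
Suppose that $Q$ is admissible, $T_n(Q)\le\rho$, and $m_\delta(n';\nu)>M$. Let $\Pp$ be a Poisson process of intensity $\nu$. Outside an event of probability at most $\Prob(\Poi(M)\le L)$, we can select finitely many points $a_1,\dots,a_r$ of $\Pp$ such that the form
\[
Q'(f)=Q(f)+\frac{\varepsilon n}{\rho}\sum_{i=1}^r\omega(a_i)|f(a_i)|^2
\]
satisfies $T_{n'}(Q')\le2H\rho/\varepsilon$.
\end{lem}

\begin{proof}
Set $\eta_0=\rho/(\varepsilon n)$, $\eta_1=H\eta_0$, and $w(x)=\omega(x)/\eta_0$. We add terms $w(a)|f(a)|^2$ to the form one at a time, and stop as soon as $\lambda_{n'}<\eta_1$. The bound $T_n\le\rho$ is preserved throughout. So when we stop,
\[
T_{n'}\le n\eta_1+\rho\le2H\rho/\varepsilon,
\]
as required.

Suppose we have not yet stopped, so that the current form has $\lambda_{n'}\ge\eta_1$. Define its visible set by
\[
E=\big\{x\in X:1+w(x)K_{\eta_1}(x)\ge H^{1-\varepsilon}\big(1+w(x)K_{\eta_0}(x)\big)\big\}.
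\]

\emph{The visible set is large.} Off $E$ we have $K_{\eta_1}\le H^{1-\varepsilon}(K_{\eta_0}+1/w)$. By \eqref{e:K},
\[
\int_X(K_{\eta_0}+1/w)\,dx\le(n-1)\eta_0+\rho+\eta_0\le2n\eta_0.
\]
The functions $f_j=g_j/\sqrt{\lambda_j}$ are orthonormal in $L^2(X)$. Since $\lambda_j\ge\eta_1$ for $j\le n'$, \eqref{e:K} also gives $K_{\eta_1}\ge\frac12\eta_1\sum_{j\le n'}|f_j|^2$. Hence
\[
\sum_{j\le n'}\int_{X\setminus E}|f_j|^2\,dx\le\frac2{\eta_1}H^{1-\varepsilon}\cdot2n\eta_0=4nH^{-\varepsilon}=\delta n'.
\]
Thus $E$ carries $n'$ functions with leakage $\delta$, and therefore $\nu(E)>M$.

\emph{Few visible points are needed.} We have $\psi(\lambda)\le\min(1,\lambda/\eta_0)$ because $H\ge e$. So initially
\[
\Psi\le n+\rho/\eta_0=(1+\varepsilon)n.
\]
Also $\psi(\eta_1)\ge\log(H/2)/\log H\ge1-\varepsilon$. So $\Psi\ge(1-\varepsilon)n'$ as long as we have not stopped. By Lemma \ref{l:det}, adding a point of the current visible set lowers $\Psi$ by at least $1-\varepsilon$. If we have added $r$ such points without stopping, then
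\[
(1-\varepsilon)(r+n')\le(1+\varepsilon)n,
\]
which implies $r\le L$. The procedure therefore stops after at most $\lfloor L\rfloor+1$ additions.

\emph{The Poisson process supplies them.} Take a Poisson process on $X\times[0,\infty)$ with intensity $\nu\otimes dt$, and let $\Pp$ consist of the points arriving by time $1$. Fix an exhaustion of $X$ by sets $X_1\subseteq X_2\subseteq\cdots$ of finite $\nu$-measure. At each stage, take the least $k$ with $\nu(E\cap X_k)\ge M$. Wait for the next arrival in $E\cap X_k$, and add that point.

The set $E\cap X_k$ is determined by the past. By the strong Markov property, each waiting time is, conditionally on the past, exponential with rate at least $M$. The total time is thus stochastically dominated by a sum of $\lfloor L\rfloor+1$ independent exponential variables of rate $M$. That sum exceeds $1$ with probability $\Prob(\Poi(M)\le L)$.
\end{proof}

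\subsection{Iteration}

We apply Lemma \ref{l:step} along a geometric sequence of dimensions, using an independent process at each step.

\begin{prop}\label{p:layers}
Fix $\gamma>1$, $0<\varepsilon\le\frac12$ and $0<\delta<1$. There are $\Theta,s_0>1$, depending only on these parameters, with the following property.

Let $V$ have order $s\ge s_0$. Let $n_k=\lceil\Lambda\gamma^k\rceil$ for some $\Lambda>0$. Let $\Pp_*$ and $\Pp_k$, $k>k_1$, be independent Poisson processes with intensities $\nu_*$ and $\nu_k$. Suppose that for all sufficiently large $k$,
\begin{equation}\label{e:layer}
m_\delta(n_{k-1};\nu_k)>(1+\varepsilon)(n_k-n_{k-1}+4\varepsilon n_k).
\end{equation}
Then almost surely the functions in $V$ vanishing on every $\Pp_k$ form a finite-dimensional space. If also $m_{\delta'}(1;\nu_*)\to\infty$ as $\delta'\to0$, then almost surely there is $C<\infty$ such that all $f\in V$ satisfy
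\begin{equation}\label{e:abs}
\|f\|^2\le C\Big(\sum_{a\in\Pp_*}\omega(a)|f(a)|^2+\sum_{k>k_1}\Theta^k\sum_{a\in\Pp_k}\omega(a)|f(a)|^2\Big).
\end{equation}
\end{prop}

\begin{proof}
Put
\[
\Theta_0=\frac2\varepsilon\Big(\frac{8\gamma}\delta\Big)^{1/\varepsilon},\qquad\Theta=\gamma\Theta_0,
\]
and choose $s_0$ so that $\gamma^{s_0-1}>\Theta_0$. Write $L_k=n_k-n_{k-1}+4\varepsilon n_k$. The Poisson tail bound gives
\[
\pi_k:=\Prob\big(\Poi((1+\varepsilon)L_k)\le L_k\big)\le e^{-cn_k}.
\]
Let $\zeta>0$. Choose $k_0\ge k_1$ so large that $\sum_{k>k_0}\pi_k<\zeta$, and so that \eqref{e:layer} and $n_k\le2\gamma n_{k-1}$ hold for $k>k_0$.

For $J>k_0$, start from the form $\tau_J\|\cdot\|_V^2$, where
\[
\tau_J=\Theta_0^J\sum_{j\ge n_J}\sigma_j\lesssim(\Theta_0\gamma^{1-s})^J\longrightarrow0\qquad(J\to\infty).
\]
This form has $T_{n_J}=\Theta_0^{-J}$. Apply Lemma \ref{l:step} successively for $k=J,J-1,\dots,k_0+1$, using the process $\Pp_k$ and the parameters
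\[
n=n_k,\qquad n'=n_{k-1},\qquad\rho=\Theta_0^{-k},\qquad M=(1+\varepsilon)L_k.
\]
Each application is made conditionally on the earlier ones, which are independent of $\Pp_k$. A successful step turns the bound $T_{n_k}\le\Theta_0^{-k}$ into $T_{n_{k-1}}\le\Theta_0^{-(k-1)}$. The coefficient of its new terms is $\varepsilon n_k\Theta_0^k\lesssim\Theta^k$.

Thus, with probability at least $1-\zeta$, we obtain an admissible form $Q^J$ satisfying
\begin{equation}\label{e:QJ}
T_{n_{k_0}}(Q^J)\le1,\qquad Q^J(f)\le\tau_J\|f\|_V^2+C\,S(f).
\end{equation}
Here $S(f)$ is the expression in parentheses in \eqref{e:abs}, and $C$ does not depend on $J$. So far only the terms from the processes $\Pp_k$ have been used. By Fatou's lemma, with probability at least $1-\zeta$ the construction succeeds for infinitely many $J$.

Suppose this happens, and suppose that a subspace $Z\subseteq V$ of dimension $n_{k_0}$ vanishes on every $\Pp_k$. Then $Q^J=\tau_J\|\cdot\|_V^2$ on $Z$. By \eqref{e:minmax}, $\lambda_{n_{k_0}}(Q^J)\to\infty$, contrary to \eqref{e:QJ}. Since $\zeta$ is arbitrary, the first assertion follows.

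For the second, choose $M$ with $\Prob(\Poi(M)\le3n_{k_0})<\zeta$, and then $\delta'$ with $m_{\delta'}(1;\nu_*)>M$. Apply Lemma \ref{l:step} once more to $Q^J$. This time use $\Pp_*$ and the parameters $n=n_{k_0}$, $n'=1$, $\rho=1$, with $\frac12$ and $\delta'$ in place of $\varepsilon$ and $\delta$. The resulting form has $\lambda_1$ bounded independently of $J$. Hence, with probability at least $1-2\zeta$,
\[
\|f\|^2\le C'\big(\tau_J\|f\|_V^2+S(f)\big)\qquad\text{for all }f\in V,
\]
where $C'$ does not depend on $J$. By Fatou's lemma again, with probability at least $1-2\zeta$ this holds for infinitely many $J$. Letting $J\to\infty$ gives \eqref{e:abs}. Finally, let $\zeta\to0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:gen}}

Write $m(n)=m_\delta(n;\nu)$. This is nondecreasing in $n$, since from a family of $n$ functions we can discard the one that leaks most. By Cauchy condensation, the numbers
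\[
c_k=2^{-k}+\frac{2^{k+1}}{m(2^{k-1})}
\]
satisfy $\sum_{k>k_1}c_k\le\frac12$ for some $k_1$. Put $\nu_*=\nu/2$ and $\nu_k=c_k\nu$. Then $\nu_*+\sum_{k>k_1}\nu_k\le\nu$, and $m_\delta(2^{k-1};\nu_k)\ge2^{k+1}$. So \eqref{e:layer} holds with $n_k=2^k$ and $\varepsilon=\frac14$. Both conclusions follow from Proposition \ref{p:layers}. \qed

\begin{rem}\label{r:coupon}
Let $X$ be the positive integers with counting measure, and let $\|f\|_V^2=\sum_jj^s|f(j)|^2$. Take $\nu(\{j\})=\frac12\log(j+1)$. A set carrying $n$ functions has at least $(1-\delta)n$ elements, so $m_\delta(n;\nu)\gtrsim n\log n$ for large $n$. However, $\sum_je^{-\nu(\{j\})}=\infty$. Almost surely infinitely many sites receive no sample, and the kernel is infinite-dimensional. Theorem \ref{t:gen} applies as soon as $m_\delta(n;\nu)\gtrsim n\log^{1+\varepsilon}n$.
\end{rem}

\section{Supercritical case: proof of Theorem \ref{t:super}}\label{s:super}

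\subsection{The uncertainty principle}

Let $X$ be the disjoint union of two copies of $\R^d$, with Lebesgue measure. We write subsets of $X$ as pairs $(E,F)$. The intensities $u,v$ define a measure $\nu$ on $X$, and $(A,B)$ is a Poisson process of intensity $\nu$.

Let $V$ consist of the pairs $(f,\hat f)$ for which the norm
\[
\|(1+|x|^2-\Delta)^rf\|_{L^2(\R^d)}
\]
is finite. It contains all pairs with $f$ Schwartz. For large $r$, point evaluations are bounded on $V$. The $j$th eigenvalue of the harmonic oscillator is comparable to $j^{1/d}$, so $V$ has order $2r/d$. We may therefore take the order as large as we need.

\begin{lem}\label{l:count}
Let $0<\delta<\frac1{16}$. If $(E,F)$ carries $n$ functions with leakage $\delta$, then $|E|,|F|>0$ and
\[
|E||F|\ge(1-4\sqrt\delta)n.
\]
Moreover, the infimum of $|E||F|$ over pairs carrying one function with leakage $\delta$ tends to infinity as $\delta\to0$.
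\end{lem}

\begin{proof}
There are $f_1,\dots,f_n$, orthonormal in $L^2(\R^d)$, with $\sum_j(y_j^2+z_j^2)\le2\delta n$, where
\[
y_j=\|f_j\|_{L^2(\R^d\setminus E)},\qquad z_j=\|\hat f_j\|_{L^2(\R^d\setminus F)}.
\]
Neither set can be null, since $2\delta<1$. We may assume both have finite measure.

The operator $Gf=1_F\widehat{1_Ef}$ has squared Hilbert--Schmidt norm $|E||F|$. Also $\|Gf_j\|_{L^2}\ge1-y_j-z_j$, so $\|Gf_j\|_{L^2}^2\ge1-2(y_j+z_j)$. By Cauchy--Schwarz, $\sum_j(y_j+z_j)\le2\sqrt\delta\,n$. Summing over $j$ proves the inequality. The last assertion follows from \eqref{e:jaming}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:super}}

Take $\delta=\frac1{64}$. Lemma \ref{l:count} and \eqref{e:hall} give $m_\delta(n;\nu)\ge\Phi(n/2)$ for large $n$. If $E$ or $F$ has infinite measure, we apply \eqref{e:hall} to subsets. Hence $\sum_n1/m_\delta(n;\nu)$ converges once finitely many terms are omitted. Since $\Phi(t)\to\infty$, the lemma also gives $m_{\delta'}(1;\nu)\to\infty$ as $\delta'\to0$. Injectivity follows from Theorem \ref{t:gen}.

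For the cokernel, split $A$ into independent Poisson processes $A'$ and $A''$ of intensity $u/2$. The pair $(u/2,v)$ satisfies \eqref{e:hall} with $\Phi/2$, so $\F_{A',B}$ is almost surely injective. Taking $F=B_1$ and letting $|E|\to\infty$ in \eqref{e:hall} shows that $\int u=\infty$. Thus $A''$ is almost surely infinite. The finitely supported sequences on $A''$ then form an infinite-dimensional space that meets the image of $\F_{A,B}$ only in zero. \qed

\begin{proof}[Proof of Corollary \ref{c:U}]
Define $V$ using the pairs $(f,Uf)$. Since $U$ is continuous on $\mathcal S(\R^d)$, point evaluations are bounded on $V$ when $r$ is large. Since $U$ maps $L^1$ to $L^\infty$, it has a bounded kernel. So the squared Hilbert--Schmidt norm of $1_FU1_E$ is $O(|E||F|)$. The proof of Lemma \ref{l:count} gives $m_{1/64}(n;\nu)\ge\Phi(cn)$ for large $n$, and the first assertion of Theorem \ref{t:gen} applies.
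\end{proof}

\section{Critical case: proof of Theorem \ref{t:crit}}

We keep the spaces $X$ and $V$ of Section \ref{s:super}.

\subsection{Cutting the intensities into layers}

Put
\[
\Lambda=(1+p)(1+q)=\frac{(1+p)^2}p,
\]
and fix $\kappa'$ with $\Lambda<\kappa'<\kappa$. For $\gamma>1$ to be chosen, let
\[
s_k=\gamma^{k/(1+p)},\qquad t_k=\gamma^{kp/(1+p)},\qquad n_k=\lceil\Lambda\gamma^k\rceil.
\]
Then $t_k=s_k^p$, $s_k=t_k^q$, and $s_kt_k=\gamma^k$. For $k\ge1$, let $\nu_k$ be the measure on $X$ with densities
\[
u_k=\kappa'(t_k-t_{k-1})1_{\{u\ge\kappa t_k\}},\qquad v_k=\kappa'(s_k-s_{k-1})1_{\{v\ge\kappa s_k\}}.
\]
The sums over $k$ telescope, giving $\sum_k\nu_k\le(\kappa'/\kappa)\nu$. We reserve the remainder $\nu_*=(1-\kappa'/\kappa)\nu$ for the last step.

\begin{lem}\label{l:crit}
There are $\gamma,\delta,\varepsilon$, depending only on $p$ and $\kappa'$, such that \eqref{e:layer} holds for all sufficiently large $k$.
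\end{lem}

\begin{proof}
Write $t_k-t_{k-1}=yt_k$ and $s_k-s_{k-1}=zs_k$, where
\[
y=1-\gamma^{-p/(1+p)},\qquad z=1-\gamma^{-1/(1+p)}.
\]
By \eqref{e:dist}, for large $k$ the layers $u_k$ and $v_k$ vanish on sets of measure at most $s_k$ and $t_k$, respectively.

Suppose $(E,F)$ carries $n_{k-1}$ functions with leakage $\delta$. By Lemma \ref{l:count} and the arithmetic--geometric mean inequality,
\begin{align*}
\nu_k(E,F)&\ge\kappa'\big(yt_k(|E|-s_k)+zs_k(|F|-t_k)\big)\\
&\ge\kappa'\Big(2\sqrt{yz\gamma^k|E||F|}-(y+z)\gamma^k\Big)\ge\kappa'b\,\gamma^k,
\end{align*}
where
\[
b=2\sqrt{yz\Lambda(1-4\sqrt\delta)/\gamma}-y-z.
\]
As $\gamma\to1$, the ratios of $y$ and $z$ to $1-1/\gamma$ tend to $p/(1+p)$ and $1/(1+p)$. So as $\gamma\to1$ and $\delta\to0$,
\[
\frac b{1-1/\gamma}\longrightarrow\frac{2\sqrt{\Lambda p}}{1+p}-1=1.
\]
Since $\kappa'>\Lambda$, we can fix $\gamma$ and $\delta$ with $\kappa'b>\Lambda(1-1/\gamma)$. Then choose $\varepsilon$ so small that
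\[
\kappa'b>(1+\varepsilon)\Lambda(1-1/\gamma+4\varepsilon).
\]
The right side of \eqref{e:layer} is $(1+\varepsilon)\Lambda(1-1/\gamma+4\varepsilon)\gamma^k+O(1)$, so the lemma follows.
\end{proof}

\subsection{The stability inequality}

By \eqref{e:dist}, $u\ge1$ and $v\ge1$ outside sets of finite measure. Hence $\nu_*(E,F)\to\infty$ as $|E||F|\to\infty$. Lemma \ref{l:count} then gives $m_{\delta'}(1;\nu_*)\to\infty$ as $\delta'\to0$.

Again by \eqref{e:dist}, the functions $\langle u\rangle^{-2/p}$ and $\langle v\rangle^{-2/q}$ are integrable. So we may take $\omega$ to be a large constant times $\langle u\rangle^{2/p}$ on the first copy of $\R^d$, and times $\langle v\rangle^{2/q}$ on the second.

Realize $(A,B)$ so that it contains independent processes $\Pp_*$ and $\Pp_k$ with intensities $\nu_*$ and $\nu_k$. Proposition \ref{p:layers} gives \eqref{e:abs} almost surely. A point $a$ of $\Pp_k$ in the first copy satisfies
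\[
u(a)\ge\kappa\gamma^{kp/(1+p)}.
\]
Thus $\Theta^k\omega(a)\lesssim\langle u(a)\rangle^N$, with $N$ depending only on $p$ and $\kappa$. The same holds with $v$ in the second copy. This proves \eqref{e:stable}.

\subsection{Completing the proof of Theorem \ref{t:crit}}

It remains to treat the radial intensities with $\kappa<1$. Let $R$ run through the powers of $2$, and define $\rho$ by $|B_\rho|=|B_R|^p$. Then
\[
\int_{B_R}u+\int_{B_\rho}v=\kappa\Big(\frac1{1+p}+\frac1{1+q}\Big)|B_R||B_\rho|=\kappa|B_R||B_\rho|.
\]
Almost surely $A$ and $B$ have polynomial growth, and
\[
\#(A\cap B_R)+\#(B\cap B_\rho)=(\kappa+o(1))|B_R||B_\rho|.
\]

Fix $\theta<1$ with $\theta^{3d}>\kappa$. Let $\chi\in C_c^\infty((0,1)^d)$ equal $1$ on a cube of side $\theta$. Put $\ell=\sqrt{R/\rho}$, and consider the functions
\[
g_{j,k}(x)=\chi(x/\ell-j)\,e^{2\pi ik\cdot x/(\theta\ell)},\qquad j,k\in\mathbf Z^d,\quad|j|\le\theta R/\ell,\quad|k|\le\theta^2\rho\ell.
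\]
There are $(\theta^{3d}+o(1))|B_R||B_\rho|$ of them, and for large $R$ they are supported in $B_R$. Orthogonality of the exponentials on cubes of side $\theta\ell$ gives
\[
\Big\|\sum c_{j,k}g_{j,k}\Big\|_{L^2}^2\ge(\theta\ell)^d\sum|c_{j,k}|^2.
\]
By counting dimensions, some combination $f_R$ with $\|f_R\|_{L^2}=1$ vanishes on $A\cap B_R$ and has Fourier transform vanishing on $B\cap B_\rho$. In view of its support, $f_R$ vanishes on all of $A$.

The frequencies $k/(\theta\ell)$ have modulus at most $\theta\rho$. So for $|\xi|\ge\rho$ and every $m$,
\[
|\widehat{f_R}(\xi)|\lesssim_mR^C(\ell|\xi|)^{-m}.
\]
Since $\ell\rho=\sqrt{R\rho}$ and $\rho\sim R^p$, we have $\ell|\xi|\gtrsim|\xi|^c$ in this range. Hence $|\widehat{f_R}(\xi)|\lesssim_m|\xi|^{-m}$ for $|\xi|\ge\rho$, uniformly in $R$. For every $N$, the right side of \eqref{e:stable} therefore tends to zero along the sequence $f_R$, while the left side equals $1$. \qed

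\begin{thebibliography}{99}

\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al and C. Szepesv\'ari, \emph{Improved algorithms for linear stochastic bandits}, Adv. Neural Inf. Process. Syst. 24 (2011).

\bibitem{Adve} A. Adve, \emph{Density criteria for Fourier uniqueness phenomena in $\R^d$}, arXiv:2306.07475.

\bibitem{AB} W. O. Amrein and A. M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. 24 (1977), 258--267.

\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{Ben} M. Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. 106 (1985), 180--183.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973), 345--356.

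\bibitem{Fuj} D. Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}, J. Analyse Math. 35 (1979), 41--96.

\bibitem{GS} I. M. Gelfand and G. E. Shilov, \emph{Generalized Functions, Vol.~2}, Academic Press, 1968.

\bibitem{Jam} P. Jaming, \emph{Nazarov's uncertainty principles in higher dimension}, J. Approx. Theory 149 (2007), 30--41.

\bibitem{KU} D. Krieg and M. Ullrich, \emph{Function values are enough for $L_2$-approximation: Part II}, arXiv:2011.01779.

\bibitem{Kul} A. Kulikov, \emph{Fourier interpolation and time-frequency localization}, J. Fourier Anal. Appl. 27 (2021).

\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem{Lan} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

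\bibitem{Lys} T. K. Lysen, \emph{Critical and asymmetric Fourier uniqueness pairs}, arXiv:2509.17600.

\bibitem{Naz} F. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz 5 (1993), no.~4, 3--66.

\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{Discrete uniqueness sets for functions with spectral gaps}, arXiv:1609.04571.

\bibitem{RV} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. IH\'ES 129 (2019), 51--81.

\bibitem{RS} J. P. G. Ramos and M. Sousa, \emph{Fourier uniqueness pairs of powers of integers}, J. Eur. Math. Soc. 24 (2022).

\bibitem{RSt} J. P. G. Ramos and M. Stoller, \emph{Perturbed Fourier uniqueness and interpolation results in higher dimensions}, arXiv:2103.12015.

\bibitem{Sch} J. Schweinsberg, \emph{A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity}, Electron. Commun. Probab. 5 (2000), 1--11.

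\bibitem{Sze} O. Szehr, \emph{Spectral criteria for uniqueness pairs of unitary transforms}, arXiv:2509.14953.

\bibitem{Via} M. Viazovska, \emph{On discrete Fourier uniqueness sets in Euclidean space}, Proc. Int. Cong. Math. 2022, Vol.~1, 270--283.

\end{thebibliography}

\end{document}
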